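# Jack Measures at Sharp Sobolev Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Jack measure is a law on partitions attached to a real distribution $v\in H^{-1/2}$ on the circle. Moll proved limit shapes and Gaussian fluctuations for these measures in a dispersive and a dispersionless regime, first for trigonometric polynomials $v$ and later for analytic $v$. We find the exact Sobolev range of all four theorems. At fixed dispersion, both hold on $H^s$ if and only if $s>-1/2$: each column of the diagram has Gaussian fluctuations around an eigenvalue of the Benjamin-Ono Lax operator. At vanishing dispersion, the limit shape holds on $H^s$ if and only if $s\ge0$, and the Gaussian fluctuations hold if and only if $v\in H^{1/2}$. A key tool is a coupling in which Poisson smoothing of $v$ only removes boxes from the diagram.

## 1 Introduction

### 1.1 Overview

This paper determines how rough the symbol of a Jack measure can be before its global asymptotics break down. The Jack measure $M_v$ depends on a real distribution $v$ on the circle, a quantization parameter $\hbar>0$, and a dispersion parameter $\bar\varepsilon\in\mathbb R$. It is the law of the quantum periodic Benjamin-Ono hierarchy in the coherent state around $v$, and it exists exactly when $v\in H^{-1/2}$.

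Moll [M1] obtained a limit shape and Gaussian fluctuations in each of two regimes, assuming that $v$ is a trigonometric polynomial. In [M2] he weakened the hypothesis to analyticity, and in §1.3 there he posed the problem of describing the random profile for every $v\in L^2$. To our knowledge, analyticity has remained the weakest hypothesis for a general symbol.

One would like to drop the hypothesis altogether. We show that this is impossible and determine how far it can be weakened.

**Main Theorem.** *Each of the four statements holds for every $v\in H^s$ if and only if $s$ lies in the range shown.*

| Regime | Limit shape | Gaussian fluctuations |
|---|---|---|
| Dispersive: $\hbar\to0$, $\bar\varepsilon\neq0$ fixed | $s>-\frac12$ | $s>-\frac12$ |
| Dispersionless: $\hbar\to0$, $\bar\varepsilon/\sqrt\hbar\to\gamma\in\mathbb R$ | $s\ge0$ | $s\ge\frac12$ |

The precise statements are Theorems [2.4.1], [2.4.2], [2.5.1] and [2.5.2]. The papers [M1, M2] test the profile against polynomials, and for rough $v$ the limit shape need not have finite moments. We therefore prove uniform convergence of the profile. We measure fluctuations by single columns in the dispersive regime and by band-limited test functions in the dispersionless regime. In the latter we also recover all polynomials when $v$ is bounded.

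### 1.2 Outline

Section [2] defines the model, states the results, and compares them with earlier work. Section [3] contains the facts about coherent states common to both regimes, including the coupling. Section [4] proves the dispersionless limit shape. Section [5] treats the dispersive regime, and section [6] the dispersionless fluctuations.

The algebraic input, as in [M1], is the Lax operator of Nazarov-Sklyanin [NS]. Displacing a coherent state to the vacuum and expanding in $\sqrt\hbar$ is Hepp's method [H].

### 1.3 Outlook

Our thresholds are optimal among Sobolev spaces, but some finer questions remain open.

- In the dispersive regime we do not reach the Gérard-Topalov space $\sum k^{-1}\log (k+1)\,|v_k|^2<\infty$, on which the classical theory still holds [GT]. Our counterexample shows that no smaller power of the logarithm suffices.
- In the dispersionless regime we do not decide the limit shape for finite measures outside $L^2$.
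- We do not treat fluctuations when $\sqrt\hbar\ll|\bar\varepsilon|\ll1$.

## 2 Partitions from Rough Periodic Waves

### 2.1 Classical Profiles

Give the circle $\mathbb T$ the measure $dx$ of total mass one. Write $z=e^{ix}$, $D=-i\partial_x$, and $g=\sum g_kz^k$. Let $\|g\|_s$ be the usual Sobolev norm, and put
$$[g]_s^2=\sum_{k\ge1}k^{2s}|g_k|^2 .$$
A *symbol* is a real $v\in H^{-1/2}$ with $v_0=0$; a nonzero mean would only translate the picture. Let $\Pi$ be the projection onto the Hardy space $H_+$, and let $L(g)=\Pi g\Pi$ be the Toeplitz operator.

The *staircase* of width $\omega>0$ and heights $h_0\ge h_1\ge\dots\to0$ is the set $\bigcup_n[n\omega,(n+1)\omega]\times[0,h_n]$ in the $(X,Y)$ quadrant. In the coordinates $c=X-Y$, $f=X+Y$, its outer boundary, continued along the axes, is the graph of a $1$-Lipschitz function $f(c)\ge|c|$, called its *profile*. To any profile with $f-|c|$ bounded we attach
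$$\sigma=\tfrac12(f-|c|),\qquad dF=\tfrac12f'',\qquad T(u)=\frac1u\exp\int\frac{\sigma(y)\,dy}{(u-y)^2}. \tag{2.1.1}$$
If $\sigma$ has compact support and $dF$ is a finite signed measure, then $T(u)=\exp\big(-\int\log(u-c)\,dF(c)\big)$.

The dispersionless limit shape is
$$f_{v,0}(c)=\int_{\mathbb T}|c-v(x)|\,dx .$$
Its measure $dF$ is the push-forward of $dx$ by $v$. For smooth $v$, its function $T$ equals $\langle1,(u-L(v))^{-1}1\rangle$, by Szegő's theorem.

The dispersive limit shape comes from the following result, which is also recalled in [GT, §2].

**Theorem 2.1.1** (Gérard-Kappeler [GK], Gérard-Kappeler-Topalov [GKT]). *Let $\bar\varepsilon>0$ and $v\in H^s$ with $s>-1/2$. Then $L_v=\bar\varepsilon D+L(v)$ is self-adjoint and bounded below on $H_+$, with form domain $H^{1/2}\cap H_+$. Its spectrum consists of simple eigenvalues $c_0<c_1<\cdots$. The sequence $n\bar\varepsilon-c_n$ is non-increasing and tends to $0$, and*
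$$\langle1,(u-L_v)^{-1}1\rangle=\frac1{u-c_0}\prod_{n\ge1}\frac{u-c_{n-1}-\bar\varepsilon}{u-c_n}. \tag{2.1.2}$$

Let $e_n$ be the normalized eigenfunctions. Let $f_{v,\bar\varepsilon}$ be the profile of the staircase of width $\bar\varepsilon$ and heights $n\bar\varepsilon-c_n$. Its function $T$ is (2.1.2). In either regime we write $\sigma_v,F_v,T_v$ for the objects (2.1.1) of the limit shape.

### 2.2 Random Partitions

Choose $\varepsilon_2<0<\varepsilon_1$ with $\hbar=-\varepsilon_1\varepsilon_2$ and $\bar\varepsilon=\varepsilon_1+\varepsilon_2$, and put $\alpha=-\varepsilon_1/\varepsilon_2$. Let $\mathcal F$ be the completion of $\mathcal P=\mathbb C[y_1,y_2,\dots]$ in which $\Omega=1$ is a unit vector and
$$a_k^*=y_k,\qquad a_k=k\,\partial/\partial y_k$$
are mutually adjoint. The normalized Jack polynomials $\Psi_\lambda$ with parameter $\alpha$, in the power sums $p_k=\sqrt\alpha\,y_k$, form an orthonormal basis of $\mathcal F$.

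**Definition 2.2.1.** The *coherent state* and the *Jack measure* of a symbol $v$ are
$$\Upsilon_v=\exp\Big(-\frac{[v]_{-1/2}^2}{2\hbar}+\frac1{\sqrt\hbar}\sum_{k\ge1}\frac{v_ky_k}{k}\Big),\qquad M_v(\lambda)=|\langle\Psi_\lambda,\Upsilon_v\rangle|^2 .$$

Following Kerov [K], draw $\lambda$ as the staircase of width $\varepsilon_1$ and heights $-\varepsilon_2\lambda'_{n+1}$, where $\lambda'_j$ is the length of the $j$th column. This defines $f_\lambda,\sigma_\lambda,F_\lambda,T_\lambda$. The function $\sigma_\lambda$ increases with $\lambda$ under inclusion, and $\int\sigma_\lambda=\hbar|\lambda|$. We record the columns by
$$x_n(\lambda)=n\varepsilon_1+\varepsilon_2\lambda'_{n+1},\qquad n\ge0 .$$
The substitution $(\bar\varepsilon,v,\lambda)\mapsto(-\bar\varepsilon,-v,\lambda')$ preserves the measure and reflects the profile. In the dispersive regime we therefore assume $\bar\varepsilon>0$.

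### 2.3 Monotonicity under Smoothing

For $0<r<1$, let $v^{(r)}$ be the Poisson smoothing of $v$, with coefficients $r^{|k|}v_k$.

**Theorem 2.3.1.** *For every symbol $v$ and all $\hbar,\bar\varepsilon,r$, there is a coupling of $\mu\sim M_{v^{(r)}}$ and $\lambda\sim M_v$ with $\mu\subset\lambda$ almost surely.*

For Jack-positive specializations, couplings of this kind come from Markov dynamics; see for example [GS]. Here the skew Jack polynomials take complex values. We replace the Markov kernel by the attenuation channel of quantum optics.

### 2.4 Limit Shapes

**Theorem 2.4.1.** *Fix $\bar\varepsilon>0$, and let $\lambda\sim M_v$ with $\hbar\to0$.*

1. [Convergence] *If $v\in H^s$ with $s>-1/2$, then $x_n(\lambda)\to c_n$ for every $n$, and $\sup|f_\lambda-f_{v,\bar\varepsilon}|\to0$, in probability.*
2. [Sharpness] *Let $\frac12<a<1$ and $v_k=-\log^{-a}(|k|+1)$ for $k\ne0$. Then $v\in H^{-1/2}$, but $x_n(\lambda)\to-\infty$ and $f_\lambda(c)\to\infty$ in probability, for all $n$ and $c$.*

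**Theorem 2.4.2.** *Let $\lambda\sim M_v$ with $\hbar\to0$ and $\bar\varepsilon\to0$ at arbitrary rates.*

1. [Convergence] *If $v\in L^2$, then $f_\lambda-f_{v,0}\to0$ in probability, both uniformly and in $L^1(\mathbb R)$.*
2. [Sharpness] *If $v$ is not a finite measure, then $f_\lambda(c)\to\infty$ in probability for every $c$. This applies to $v=\sum_j\cos(2^jx)$, which lies in $H^s$ for all $s<0$.*

Together these theorems find the limit shape for every $v\in L^2$, the class in the problem of [M2]. The shape $f_{v,0}$ goes back to Okounkov [O] for Schur measures. Related families of measures are treated in [DF, DS, CDM, DGGN]. In particular, [CDM] proves a law of large numbers for single rows or columns of the Jack-Plancherel measure, which corresponds to $v=2\cos x$.

### 2.5 Gaussian Fluctuations

For real $g\in H^{1/2}$, let $\mathbb G(g)$ be the centered Gaussian process that is linear in $g$ and has variance $[g]_{1/2}^2$.

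**Theorem 2.5.1.** *Fix $\bar\varepsilon>0$ and $v\in H^s$ with $s>-1/2$. As $\hbar\to0$, jointly in $n$,*
$$\hbar^{-1/2}\big(x_n(\lambda)-c_n\big)\Longrightarrow\mathbb G(|e_n|^2).$$

The exponent $-1/2$ is also the threshold for well-posedness of the classical equation [GKT].

For the dispersionless regime, let $\mathcal C(v)$ be the real span of the following test functions:

- the function $c^2$;
- all real $\phi$ with $\phi'(c)=\int g(t)e^{-itc}dt$ for some compactly supported $g\in L^2$;
- all real polynomials, if $v$ is bounded.

Define
$$\mathfrak m_v(\phi)=\frac14\iint_{\mathbb T^2}\frac{dx\,dy}{|e^{ix}-e^{iy}|^2}\int_{v(x)}^{v(y)}\!\!\int_{v(x)}^{v(y)}\frac{\phi''(p)-\phi''(q)}{p-q}\,dp\,dq .$$

**Theorem 2.5.2.** *Let $\hbar\to0$ with $\bar\varepsilon/\sqrt\hbar\to\gamma\in\mathbb R$.*

1. [Convergence] *If $v\in H^{1/2}$, then jointly in $\phi\in\mathcal C(v)$,*
$$\hbar^{-1/2}\Big(\int\phi\,dF_\lambda-\int_{\mathbb T}\phi(v)\,dx\Big)\Longrightarrow\mathbb G(\phi'(v))+\gamma\,\mathfrak m_v(\phi).$$
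2. [Sharpness] *If $v\notin H^{1/2}$, then $\hbar^{-1/2}\big(\int c^2dF_\lambda-b_\hbar\big)$ is not tight for any constants $b_\hbar$.*

For analytic $v$ and polynomial $\phi$, the convergence in part 1 is due to Moll [M1, M2].

## 3 Coherent States

### 3.1 The Quantum Lax Operator

Write vectors of $\mathcal F\otimes H_+$ as $\Theta=\sum_{h\ge0}\Theta_hz^h$, and put $\langle0|\Theta=\Theta_0$ and $|0\rangle\Xi=\Xi\otimes1$. Define
$$\varphi(x)=\sum_{k\ge1}(a_kz^k+a_k^*z^{-k}),\qquad \varphi(g)=\int g\varphi\,dx=\sum_{k\ge1}(g_ka_k^*+g_{-k}a_k).$$
Then $\Phi:=\Pi\varphi(x)=A+A^*$, where $(A\Theta)_m=\sum_{k=1}^ma_k\Theta_{m-k}$. The quantum Lax operator and the total degree are
$$\mathcal L=\bar\varepsilon D+\sqrt\hbar\,\Phi,\qquad \mathcal D=\sum_ka_k^*a_k+D .$$
The operators $A$ and $\mathcal L$ preserve the finite-dimensional eigenspaces of $\mathcal D$, so $\mathcal L$ is essentially self-adjoint on polynomials. In degree $d$, Cauchy-Schwarz gives $\|A\Theta\|^2\le d\sum_{h,k}\|a_k\Theta_h\|^2\le d^2\|\Theta\|^2$. Hence
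$$\|\Phi\Theta\|\le2\|\mathcal D\Theta\|,\qquad\|\mathcal L\Theta\|\le\varepsilon\|\mathcal D\Theta\|,\qquad\varepsilon:=|\bar\varepsilon|+2\sqrt\hbar. \tag{3.1.1}$$

**Theorem 3.1.1** (Nazarov-Sklyanin [NS, Theorem 2], in the form used in [M1]). *For $u\notin\mathbb R$, the operator $\widehat T(u)=\langle0|(u-\mathcal L)^{-1}|0\rangle$ satisfies $\widehat T(u)\Psi_\lambda=T_\lambda(u)\Psi_\lambda$.*

In particular, $T_\lambda$ is the Stieltjes transform of a probability measure on $[-\varepsilon|\lambda|,\varepsilon|\lambda|]$.

### 3.2 Displacement to the Vacuum

The unitary operator $W_v=\exp\big(\hbar^{-1/2}\sum_k(v_ka_k^*-\bar v_ka_k)/k\big)$ satisfies $W_v\Omega=\Upsilon_v$ and $W_v^*a_kW_v=a_k+v_k/\sqrt\hbar$.

**Lemma 3.2.1.**

1. *Under $M_v$, the size $|\lambda|$ has the law of $\sum_kkN_k$, where the $N_k$ are independent Poisson variables of means $|v_k|^2/\hbar k$.*
2. *The total variation distance between $M_v$ and $M_w$ is at most $\hbar^{-1/2}[v-w]_{-1/2}$.*
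3. *If $w$ is analytic, then $W_w^*\mathcal LW_w=\mathcal L+L(w)$.*

*Proof.* For 1, expand $\Upsilon_v$ in monomials. For 2, the distance is at most $(1-|\langle\Upsilon_v,\Upsilon_w\rangle|^2)^{1/2}$, and $|\langle\Upsilon_v,\Upsilon_w\rangle|^2=\exp(-[v-w]^2_{-1/2}/\hbar)$. For 3, $W_w$ maps polynomials into the domain of every power of $\mathcal D$. The identity therefore holds on polynomials, which form a core for its right side. $\square$

### 3.3 A Criterion for Gaussian Limits

**Lemma 3.3.1.** *Let $X_\hbar$ be self-adjoint on $\mathcal F$, let $g\in H^{1/2}$ be real, and let $b\in\mathbb R$. Suppose that $X_\hbar\Xi\to(\varphi(g)+b)\Xi$ for every $\Xi\in\mathcal P$. Then the spectral measure of $X_\hbar$ at $\Omega$ converges weakly to the law of $\mathbb G(g)+b$.*

*Proof.* The operator $X=\varphi(g)+b$ is essentially self-adjoint on $\mathcal P$ and has the stated spectral measure at $\Omega$ [RS, §X.7]. For $u\notin\mathbb R$ and $\Xi\in\mathcal P$,
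$$(u-X_\hbar)^{-1}(u-X)\Xi-\Xi=(u-X_\hbar)^{-1}(X_\hbar-X)\Xi\to0 .$$
Since $(u-X)\mathcal P$ is dense, the resolvents converge strongly. $\square$

The hypothesis is linear in $X_\hbar$, so joint limits follow by the Cramér-Wold device.

### 3.4 Proof of Theorem [2.3.1]

In Step 1 we split off part of each mode. In Step 2 we compare the masses of order ideals.

*Step 1.* Define an algebra map $\Delta:\mathcal P\to\mathcal P\otimes\mathcal P$ by
$$\Delta y_k=r^k\,y_k\otimes1+\sqrt{1-r^{2k}}\;1\otimes y_k .$$
It is isometric on the span of the $y_k$, so it extends to an isometry $\mathcal F\to\mathcal F\otimes\mathcal F$. Moreover $\Delta\Upsilon_v=\Upsilon_{v^{(r)}}\otimes\Upsilon_{v'}$, where $v'_k=\sqrt{1-r^{2|k|}}\,v_k$.

Jack polynomials satisfy $P_\lambda(p'+p'')=\sum_{\mu\subset\lambda}P_\mu(p')P_{\lambda/\mu}(p'')$ [Mac, VI.7 and VI.10]. By homogeneity, the substitution $p_k\mapsto r^kp_k$ multiplies $P_\mu$ by $r^{|\mu|}$. Therefore
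$$\Delta\Psi_\lambda\in\sum_{\mu\subset\lambda}\Psi_\mu\otimes\mathcal F. \tag{3.4.1}$$

*Step 2.* Let $\mathcal U$ be a set of partitions closed under removing boxes, and let $Q$ project onto the span of $\{\Psi_\lambda:\lambda\in\mathcal U\}$. The operator $B=\Delta^*(Q\otimes1)\Delta$ satisfies $0\le B\le1$. By (3.4.1) it is the identity on the range of $Q$. Thus $1-B=(1-Q)(1-B)(1-Q)\le1-Q$, and
$$M_{v^{(r)}}(\mathcal U)=\langle\Upsilon_v,B\Upsilon_v\rangle\ge\langle\Upsilon_v,Q\Upsilon_v\rangle=M_v(\mathcal U).$$
By Strassen's theorem [S], this inequality for all such $\mathcal U$ is equivalent to the existence of the coupling. $\square$

## 4 Limit Shapes at Vanishing Dispersion

We prove Theorem [2.4.2]. Step 1 treats analytic symbols, Step 2 passes to $L^2$, and Step 3 proves sharpness.

*Step 1.* Let $w$ be analytic and $\mu\sim M_w$. By (3.1.1), $\mathcal L+L(w)\to L(w)$ on polynomials, hence in the strong resolvent sense. Theorem [3.1.1] and Lemma [3.2.1] give
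$$\mathbb E|T_\mu(u)-T_w(u)|^2=\big\|\big(\langle0|(u-\mathcal L-L(w))^{-1}|0\rangle-T_w(u)\big)\Omega\big\|^2\to0 .$$
Lemma [3.2.1] also gives $\int\sigma_\mu=\hbar|\mu|\to[w]_0^2=\int\sigma_w$ in probability.

Consider any sequence of diagrams along which these limits hold, the first for a countable dense set of $u$. The $\sigma_\mu$ are nonnegative and $1$-Lipschitz with bounded integrals, so they are precompact for locally uniform convergence. By (2.1.1) and Stieltjes inversion, the only limit point is $\sigma_w$. Scheffé's lemma upgrades this to convergence in $L^1$. Hence $\|\sigma_\mu-\sigma_w\|_{L^1}\to0$ in probability.

*Step 2.* Let $v\in L^2$ and $w=v^{(r)}$, and couple $\mu\subset\lambda$ by Theorem [2.3.1]. Then $\sigma_\mu\le\sigma_\lambda$. Jensen's inequality gives $\sigma_w\le\sigma_v$. Thus both distances are differences of areas:
$$\mathbb E\|\sigma_\lambda-\sigma_\mu\|_{L^1}=\hbar\,\mathbb E(|\lambda|-|\mu|)=[v]_0^2-[w]_0^2=\|\sigma_v-\sigma_w\|_{L^1}.$$
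This quantity does not depend on $\hbar$ or $\bar\varepsilon$, and it tends to $0$ as $r\to1$. With Step 1, this proves convergence in $L^1$. Uniform convergence follows, since a $2$-Lipschitz function $g$ satisfies $\|g\|_\infty^2\le2\|g\|_{L^1}$.

*Step 3.* For any symbol, the coupling and Step 1 give $f_\lambda(c)\ge f_\mu(c)\to\int|c-v^{(r)}|\,dx$. If $v$ is not a finite measure, the right side is unbounded in $r$. Finally, $\sum_j\cos(2^jx)$ is not a measure, because the $L^1$ and $L^2$ norms of lacunary series are comparable [Z, Ch. V]. $\square$

## 5 Columns at Fixed Dispersion

Fix $\bar\varepsilon>0$. We may assume $s=-\frac12+4\eta$ with $0<\eta<\frac18$. Fix $n$, put $c=c_n+\bar\varepsilon/2$, and let $u=c+it$ and $\langle t\rangle=1+|t|$. By Theorem [2.1.1], $c$ is neither an eigenvalue of $L_v$ nor a zero of $T_v$.

We read a profile off from $T$ on this vertical line. If $\mathsf P_t$ is the Poisson kernel of the half-plane, then (2.1.1) gives
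$$\frac1\pi\int_{t_1}^{t_2}\log|uT(u)|\,dt=(\mathsf P_{t_2}*\sigma)(c)-(\mathsf P_{t_1}*\sigma)(c). \tag{5.0.1}$$

### 5.1 The Classical Resolvent

Put $R(u)=(u-L_v)^{-1}$, $\psi_u=R(u)1$, and $G_u=\overline{\psi_{\bar u}}\,\psi_u$.

**Lemma 5.1.1.**

1. *For all real $t$, we have $\|R(u)\|_{H^{-1/2}\to H^{1/2}}\le C$, $\|\psi_u\|_{1/2+\eta}\le C\langle t\rangle^{-1}$, and $|T_v(u)|\ge C^{-1}\langle t\rangle^{-1}$.*
2. *For large $|t|$, we have $\|\psi_u-u^{-1}\|_{1/2+\eta}+|uT_v(u)-1|\le C|t|^{-1-2\eta}$.*
3. *Modulo constants, $\frac1\pi\int_0^\infty\operatorname{Re}\big(G_u/T_v(u)\big)dt=|e_n|^2$, with absolute convergence in $H^{1/2}$.*

*Proof.* The Sobolev product rule shows that
$$L(v):H^{1/2-\eta}\to H^{-1/2+3\eta}\quad\text{is bounded.} \tag{5.1.1}$$
For large $|t|$ and $0\le\theta\le1$, the operator $(u-\bar\varepsilon D)^{-1}$ gains $\theta$ derivatives with norm $O(|t|^{\theta-1})$. So $(u-\bar\varepsilon D)^{-1}L(v)$ has norm $O(|t|^{-2\eta})$ on both $H^{1/2}$ and $H^{1/2+\eta}$. The Neumann series gives the bounds on $R$ and $\psi_u$ for large $|t|$. The bound on $T_v$ follows from $uT_v-1=\langle1,L(v)(\psi_u-u^{-1})\rangle$.

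For bounded $t$, the map $u-L_v:H^{1/2}\to H^{-1/2}$ is invertible and $T_v\ne0$. The equation $\bar\varepsilon D\psi_u=u\psi_u-L(v)\psi_u-1$ and (5.1.1) give the extra regularity. This proves 1 and 2.

Since $H^{1/2+\eta}$ is an algebra, the non-constant part of $G_u/T_v(u)$ has norm $O(\langle t\rangle^{-1-2\eta})$. So the integral in 3 converges. The point of the limit shape above $c$ lies on top of column $n$. Hence (5.0.1) gives
$$\tfrac12(c-|c|)+n\bar\varepsilon-c_n=\sigma_v(c)=-\frac1\pi\int_0^\infty\log|uT_v(u)|\,dt .$$
With $c$ fixed, this identity and the bounds above persist when $v$ is perturbed slightly in the direction of a real trigonometric polynomial $q$ of mean zero. The derivatives of $c_n$ and $T_v(u)$ in this direction are $\int q|e_n|^2$ and $\int qG_u$. Differentiating the identity proves 3. $\square$

### 5.2 The Quantum Resolvent

Let $M=\lceil\hbar^{-2/\eta}\rceil$ and $\mathcal E=\{|\lambda|\le M\}$. By Lemma [3.2.1],
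$$M_v(\mathcal E^c)\le\sum_k\frac{|v_k|^2}{\hbar k}\min\Big(1,\frac kM\Big)\le\hbar^{-1}M^{-8\eta}[v]_s^2\to0 .$$
Let $\Pi_M$ project onto $1,z,\dots,z^M$, and put $\Phi^M=\Pi_M\Phi\Pi_M$. Define
$$\widehat T^M(u)=\langle0|(u-\bar\varepsilon D-\sqrt\hbar\,\Phi^M)^{-1}|0\rangle .$$
This operator preserves the degree and agrees with $\widehat T(u)$ in degrees at most $M$.

**Proposition 5.2.1.** *For $\Xi\in\mathcal P$, small $\hbar$, and $\hbar^2\le|t|\le M$,*
$$\big\|\big(W_v^*\widehat T^M(u)W_v-T_v(u)-\sqrt\hbar\,\varphi(G_u)\big)\Xi\big\|\le C_\Xi\,\hbar\log(1/\hbar)\,\langle t\rangle^{-2}.$$

*Proof.* In Step 1 we bound $\Phi^M$ as a form. In Step 2 we truncate the classical operator, and in Step 3 we expand.

*Step 1.* Let $\|\Theta\|_{\pm1/2}$ denote the norms of $\mathcal F\otimes H^{\pm1/2}$. Suppose each monomial of $\Theta$ has at most $m$ factors $y_k$. Then $\sum_kk^{-1}\|a_k\Theta_h\|^2\le m\|\Theta_h\|^2$, and
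$$|\langle\Theta',\Pi_MA\Pi_M\Theta\rangle|^2\le\sum_{h\le M}\sum_k\frac{k\|\Theta'_{h+k}\|^2}{h+1}\cdot\sum_{h,k}\frac{(h+1)\|a_k\Theta_h\|^2}{k}\le Cm\log M\,\|\Theta'\|_{1/2}^2\|\Theta\|_{1/2}^2 .$$
For $A^*$, exchange $\Theta$ and $\Theta'$; only monomials of $\Theta'$ with at most $m+1$ factors contribute. Thus
$$\|\Phi^M\Theta\|_{-1/2}\le C\sqrt{(m+1)\log M}\;\|\Theta\|_{1/2}. \tag{5.2.1}$$
This is a Fock space analogue of the logarithmic product estimate in [GT].

*Step 2.* Since $\Phi^M$ involves only the modes $k\le M$, conjugation by $W_v$ turns $\bar\varepsilon D+\sqrt\hbar\,\Phi^M$ into $L^M+\sqrt\hbar\,\Phi^M$, where $L^M=\bar\varepsilon D+\Pi_ML(v)\Pi_M$. By (5.1.1), $\|L^M-L_v\|_{H^{1/2}\to H^{-1/2}}\le CM^{-\eta}$.

So $R^M=(u-L^M)^{-1}$ and $\psi^M_u=R^M1$ obey the upper bounds of Lemma [5.1.1], part 1, uniformly in large $M$, by the same proof. The resolvent identity gives $\|\psi^M_u-\psi_u\|_{1/2}\le CM^{-\eta}\langle t\rangle^{-1}$. Interpolation gives the same bound in the algebra $H^{1/2+\eta/2}$, with $M^{-\eta/2}\le\hbar$ in place of $M^{-\eta}$. Using the resolvent identity once more for the first term below,
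$$|\langle1,\psi_u^M\rangle-T_v(u)|+\big\|\overline{\psi^M_{\bar u}}\psi^M_u-G_u\big\|_{1/2}\le C\hbar\langle t\rangle^{-2}. \tag{5.2.2}$$

*Step 3.* Put $\Theta^{(0)}=\Xi\otimes\psi_u^M$ and $\Theta^{(j+1)}=\sqrt\hbar\,R^M\Phi^M\Theta^{(j)}$. These vectors are polynomials. With $\mathcal R=(u-L^M-\sqrt\hbar\,\Phi^M)^{-1}$,
$$\mathcal R(\Xi\otimes1)=\sum_{j\le J}\Theta^{(j)}+\sqrt\hbar\,\mathcal R\,\Phi^M\Theta^{(J)} .$$
By (5.2.1), $\|\Theta^{(j)}\|_{1/2}\le C_j(\hbar\log M)^{j/2}\langle t\rangle^{-1}$. For $j\ge1$, the vector $\langle0|\Theta^{(j)}$ is the pairing of $\sqrt\hbar\,\Phi^M\Theta^{(j-1)}$ with $\psi^M_{\bar u}$. Hence
$$\|\langle0|\Theta^{(j)}\|\le C_j(\hbar\log M)^{j/2}\langle t\rangle^{-2}.$$
This is within the claimed error for $j\ge2$. The terms $j=0,1$ are $\langle1,\psi_u^M\rangle\Xi$ and $\sqrt\hbar\,\varphi(\overline{\psi^M_{\bar u}}\psi_u^M)\Xi$, and (5.2.2) identifies them.

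For the remainder, self-adjointness gives $\|\mathcal R\|\le|t|^{-1}\le2\hbar^{-2}\langle t\rangle^{-1}$. On the range of $\Pi_M$, the $L^2$ norm is at most $CM^{1/2}$ times the $H^{-1/2}$ norm. So the remainder has norm at most
$$C_J\,\hbar^{-2}M^{1/2}(\hbar\log M)^{(J+1)/2}\langle t\rangle^{-2}.$$
A large fixed $J$ completes the proof. $\square$

### 5.3 Proof of Theorems [2.4.1] and [2.5.1]

Steps 1 and 2 find the fluctuations of the profile at $c$. Step 3 converts them into column lengths, and Step 4 gives the counterexample.

*Step 1.* Apply (5.0.1) to both profiles with $t_1=\hbar^2$ and $t_2=M$. On $\mathcal E$, the Lipschitz bound gives $\mathsf P_{t_1}*\sigma=\sigma+O(\hbar)$ for both profiles, and $\mathsf P_M*\sigma_\lambda\le\hbar$. Part 2 of Lemma [5.1.1] gives $(\mathsf P_M*\sigma_v)(c)=O(\hbar)$. With $\zeta=T_\lambda(u)/T_v(u)-1$, we obtain on $\mathcal E$
$$\sigma_v(c)-\sigma_\lambda(c)=\frac1\pi\int_{\hbar^2}^M\log|1+\zeta|\,dt+O(\hbar).$$
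On $\mathcal E$ we also have $t/(|u|+\varepsilon M)^2\le|T_\lambda(u)|\le1/t$, so $\big|\log|1+\zeta|\big|\le C\log(1/\hbar)$. Treating $|\zeta|\le\frac12$ and $|\zeta|>\frac12$ separately gives
$$\big|\log|1+\zeta|-\operatorname{Re}\zeta\big|\le C\log(1/\hbar)\,|\zeta|^2 .$$
Proposition [5.2.1] with $\Xi=\Omega$ gives $\mathbb E[|\zeta|^2;\mathcal E]\le C\hbar\langle t\rangle^{-2}$. We may therefore replace $\log|1+\zeta|$ by $\operatorname{Re}\zeta$, with an error of mean $O(\hbar\log(1/\hbar))$ on $\mathcal E$.

*Step 2.* Write $\operatorname{Re}B=\frac12(B+B^*)$, and consider the bounded self-adjoint operator
$$X_n=\frac1{\pi\sqrt\hbar}\int_{\hbar^2}^M\operatorname{Re}\big(\widehat T^M(u)/T_v(u)-1\big)\,dt .$$
It preserves the degree. For $\lambda\in\mathcal E$, it multiplies $\Psi_\lambda$ by $\frac1{\pi\sqrt\hbar}\int\operatorname{Re}\zeta\,dt$. Proposition [5.2.1] and Lemma [5.1.1] give
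$$W_v^*X_nW_v\Xi\to\varphi(|e_n|^2)\Xi\qquad(\Xi\in\mathcal P),$$
since the error terms integrate to $O(\sqrt\hbar\log^2\hbar)$. By Lemma [3.3.1] and $M_v(\mathcal E^c)\to0$,
$$\hbar^{-1/2}\big(\sigma_v(c)-\sigma_\lambda(c)\big)\Longrightarrow\mathbb G(|e_n|^2),$$
jointly over the points $c=c_n+\bar\varepsilon/2$.

*Step 3.* In particular, the coordinate $X=\frac12(f_\lambda(c)+c)$ tends in probability to $(n+\frac12)\bar\varepsilon$. Since $\varepsilon_1=\bar\varepsilon+O(\hbar)$, it lies in $(n\varepsilon_1,(n+1)\varepsilon_1)$ with probability tending to one. On this event the point of the profile above $c$ is on top of column $n$, so
$$x_n(\lambda)-c_n=n(\varepsilon_1-\bar\varepsilon)+\sigma_v(c)-\sigma_\lambda(c).$$
This proves Theorem [2.5.1]. Thus every column height converges in probability. The heights are non-increasing in $n$ and their limits tend to $0$, so the profiles converge uniformly. This proves part 1 of Theorem [2.4.1].

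*Step 4.* Let $v$ be as in part 2; it lies in $H^{-1/2}$ because $2a>1$. Consider the form $q(p,p')=\langle p,(\bar\varepsilon D+L(v))p'\rangle$ on polynomials in $z$. Put $p_K=\sum_{h=1}^Kz^h/h$ and $H_K=\sum_{h=1}^K1/h$. The $p_K$ are bounded in $L^2$, and for large $K$,
$$q(p_K,p_K)\le\bar\varepsilon H_K-\frac{H_K^2-2}{\log^aK}\le-\tfrac12\log^{2-a}K .$$
For each fixed polynomial $p$ we have $q(p,p_K)=O(\log^{1-a}K)$, whose square is $o(\log^{2-a}K)$.

Fix $b>0$. If $q+b\langle\cdot,\cdot\rangle$ is negative definite on a finite-dimensional space of polynomials, these estimates show that it remains so after adjoining $p_K$ for large $K$. By induction it is negative definite on spaces of every dimension.

The forms of $L_{v^{(r)}}$ converge to $q$ on polynomials. By the min-max principle, $c_n(v^{(r)})\to-\infty$ as $r\to1$, for each $n$. Theorem [2.3.1] and part 1 give $x_n(\lambda)\le x_n(\mu)\to c_n(v^{(r)})$. Hence every column height of $\lambda$ diverges in probability, and so does $f_\lambda(c)$ for each $c$. $\square$

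## 6 Gaussian Fields at Vanishing Dispersion

Until the last step, $v\in H^{1/2}$ and $\varepsilon=O(\sqrt\hbar)$. Constants may depend on $v$. We use Douglas' formula
$$\iint\frac{(g(x)-g(y))(h(x)-h(y))}{|e^{ix}-e^{iy}|^2}\,dx\,dy=\sum_{k\in\mathbb Z}|k|\,g_kh_{-k}. \tag{6.0.1}$$

### 6.1 Truncation at the Critical Frequency

Put $\tau_N=\sum_{k>N/2}k|v_k|^2$. Since $\tau_N\to0$, we can choose even integers $N=N(\hbar)\to\infty$ with
$$\varepsilon N\to0,\qquad\tau_N/(\hbar N^2)\to0 .$$
Let $w$ be the de la Vallée Poussin mean of $v$, with coefficients $w_k=\min(1,2-2|k|/N)_+\,v_k$. Then $w\to v$ in $H^{1/2}$ and $\|w\|_\infty\le3\|v\|_\infty$. Moreover,
$$[v-w]_{-1/2}=o(\sqrt\hbar),\qquad[v-w]_0^2\le2\tau_N/N=o(\sqrt\hbar).$$
By Lemma [3.2.1], we may sample $\lambda$ from $M_w$ instead of $M_v$.

For $\phi\in\mathcal C(v)$, the derivatives $\phi''$ and $\phi'''$ are bounded on the relevant range. The difference quotients of $w$ in (6.0.1) converge in $L^2(\mathbb T^2)$. Hence $\phi'(w)\to\phi'(v)$ in $H^{1/2}$ and $\mathfrak m_w(\phi)\to\mathfrak m_v(\phi)$. Taylor's formula gives
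$$\Big|\int\phi(v)-\int\phi(w)\Big|\le C\|\phi'(w)\|_{1/2}[v-w]_{-1/2}+C[v-w]_0^2=o(\sqrt\hbar).$$
So we may also center at $\int\phi(w)$.

### 6.2 Removing the Wiener-Hopf Factors

For $u\notin w(\mathbb T)$, put $m=1/(u-w)$. Split $\ell=\log(u-w)=\ell_-+\ell_0+\ell_+$ into negative, zero and positive frequencies. Then $T_w(u)=e^{-\ell_0}$ and
$$R_0:=(u-L(w))^{-1}=T_w(u)\,L(e^{-\ell_+})L(e^{-\ell_-}).$$
The factors $e^{-\ell_\pm}$ need not stay bounded as $N\to\infty$. They cancel, however, in each term of the perturbation series:
$$\langle0|R_0(\mathcal LR_0)^n|0\rangle=T_w(u)\,b_n(u),\qquad b_n(u)=\langle0|K^n|0\rangle, \tag{6.2.1}$$
where $K=T_w(u)L(e^{-\ell_-})\mathcal LL(e^{-\ell_+})$ is given by
$$K\Theta=\Pi\Big[m\big(\bar\varepsilon D\Theta-\bar\varepsilon(D\ell_+)\Theta+\sqrt\hbar\,\varphi(x)\Theta\big)\Big].$$

**Lemma 6.2.1.** *Let $\phi_u(c)=-\log(u-c)$. Then $b_1(u)=\sqrt\hbar\,\varphi(\phi_u'(w))+\bar\varepsilon\,\mathfrak m_w(\phi_u)$.*

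*Proof.* By definition, $b_1=\sqrt\hbar\,\varphi(m)-\bar\varepsilon\sum_{k\ge1}k\,m_{-k}\ell_k$. Since $\int mD\ell=-\int Dm=0$, the sum equals $\frac12\sum_{k\in\mathbb Z}|k|\,m_{-k}\ell_k$. Apply (6.0.1), writing the increments of $m$ and $\ell$ as integrals of $(u-p)^{-2}$ and $-(u-q)^{-1}$. Symmetrizing in $p$ and $q$ gives $\mathfrak m_w(\phi_u)$, because
$$\frac{\phi_u''(p)-\phi_u''(q)}{p-q}=\frac1{(u-p)^2(u-q)}+\frac1{(u-p)(u-q)^2}.\qquad\square$$

**Proposition 6.2.2.** *Let $\Xi\in\mathcal P$, $n\ge2$, and $\operatorname{dist}(u,w(\mathbb T))\ge r\ge1$. Then*
$$\|b_n(u)\Xi\|\le C_\Xi\,\varepsilon\,(C\varepsilon Nn/r)^{n-1}\rho(u).$$
*Here $\rho(u)\le C$ and $\int_{\mathbb R}\rho(\xi\pm ir)^2d\xi\le C$, with constants independent of $n$, $r$ and $\hbar$.*

*Proof.* We use a scale of exponential weights, as in Ovsyannikov's proof of the Cauchy-Kovalevskaya theorem. Step 1 sets up the weights. Steps 2, 3 and 4 bound a middle factor, the right factor and the left factor of $K^n$.

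*Step 1.* For $|y|\le1/N$, Cauchy-Schwarz gives $\|w(\cdot+iy)-w\|_\infty\le CN|y|$ and $\|w'(\cdot+iy)\|_{L^2}\le C\sqrt N$. Fix a small $\delta>0$ and put $\theta_0=\delta/N$, so that
$$|m(x+iy)|\le2|m(x)|\le2/r\qquad\text{for }|y|\le2\theta_0 .$$
Conjugation by $e^{\theta\mathcal D}$ fixes $\Pi$, $D$ and $\varphi(x)$, and replaces a multiplier $g(x)$ by $g(x-i\theta)$. Since $D\ell=-mDw$, for $0\le\theta\le\theta_0$ we have
$$\|(D\ell_+)(\cdot-i\theta)\|_\infty\le C\sqrt N\,\|(D\ell)(\cdot-2i\theta_0)\|_{L^2}\le CN .$$
Define
$$\rho(u)^2=\int|m(x)|^2\big(1+N^{-1}|w'(x-i\theta_0)|^2\big)\,dx .$$
The two bounds on $\rho$ follow from $|m|\le1$ and $\int_{\mathbb R}|\xi\pm ir-c|^{-2}d\xi=\pi/r$.

*Step 2.* The part of $\varphi(x)\Theta$ with frequencies at least $-J$ is $z^{-J}\Phi z^J\Theta$. By (3.1.1), its norm is at most $2\|(\mathcal D+J)\Theta\|$. For $0\le\theta\le\theta_0$, analyticity shows that $\Pi\,m(\cdot-i\theta)$, restricted to frequencies below $-jN$, has norm at most $2e^{-\delta j}/r$. Summing over blocks of $N$ frequencies gives
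$$\big\|\Pi\big[m(\cdot-i\theta)\varphi(x)\Theta\big]\big\|\le\frac Cr\|(\mathcal D+N)\Theta\|.$$
Step 1 bounds the other two terms of $K$ in the same way. Hence, for $0\le\theta<\theta'\le\theta_0$,
$$\|e^{\theta\mathcal D}K\Theta\|\le\frac{C\varepsilon}{r(\theta'-\theta)}\|e^{\theta'\mathcal D}\Theta\|. \tag{6.2.2}$$

*Step 3.* We claim that
$$\|e^{\theta_0\mathcal D}K(\Xi\otimes1)\|\le C_\Xi\,\varepsilon\sqrt N\rho(u). \tag{6.2.3}$$
The term with $D\ell_+$ is bounded using $\|(D\ell)(\cdot-i\theta_0)\|_{L^2}\le2\sqrt N\rho$. In the field term, the finitely many modes $k\le\deg\Xi$ contribute at most $C_\Xi\sqrt\hbar\,\rho$. For larger $k$ we have $a_k\Xi=0$, and the vectors $a_k^*\Xi$ are orthogonal with squared norms $k\|\Xi\|^2$. The squared norm of their contribution is at most
$$C_\Xi\hbar\sum_{k\ge1}k\sum_{j\ge k}e^{2\theta_0j}|m_j|^2\le C_\Xi\hbar\,\|(Dm)(\cdot-i\theta_0)\|_{L^2}^2\le C_\Xi\hbar N\rho^2,$$
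because $Dm=m^2Dw$. This proves (6.2.3).

*Step 4.* We claim that
$$\|\langle0|K\Theta\|\le\frac{C\varepsilon\sqrt N}{r}\|e^{\theta_0\mathcal D/2}\Theta\|. \tag{6.2.4}$$
After an integration by parts, the two terms with $\bar\varepsilon$ contribute at most $\varepsilon(\|Dm\|_{L^2}+\|mD\ell_+\|_{L^2})\|\Theta\|$, which suffices. The field term is $\sqrt\hbar$ times
$$\sum_ka_k^*(m\Theta)_k+\sum_{k,h}m_{-k-h}\,a_k\Theta_h .$$
The first sum is $\langle0|A^*\Pi(m\Theta)$. Since $\|A(\Xi'\otimes1)\|=\|\mathcal D^{1/2}\Xi'\|$ and $A$ preserves the degree, its norm is at most $\|\mathcal D^{1/2}\Pi(m\Theta)\|$. By Cauchy-Schwarz, the second has norm at most $\big(\sum_{j\ge1}j|m_{-j}|^2\big)^{1/2}\|\mathcal D^{1/2}\Theta\|$, and the first factor is at most $C/r^2$ by (6.0.1). Now (6.2.4) follows from Step 1 and $\mathcal D^{1/2}\le C\sqrt N\,e^{\theta_0\mathcal D/2}$.

To finish, combine (6.2.3) and (6.2.4) with $n-2$ applications of (6.2.2), lowering the weight from $\theta_0$ to $\theta_0/2$ in equal steps. $\square$

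### 6.3 Proof of Theorem [2.5.2]

Step 1 sums the series in the time domain. Steps 2 and 3 treat the test functions, and Step 4 proves sharpness.

*Step 1.* For $\beta(u)=\sum_{j\ge0}\beta_ju^{-j-1}$, define the Borel transform
$$\check\beta(t)=-i\sum_{j\ge0}\beta_j\frac{(-it)^j}{j!}.$$
It turns products into convolutions over $[0,t]$. If $\beta$ is holomorphic off a real interval, then $\beta(u)=\int_0^{\pm\infty}e^{iut}\check\beta(t)\,dt$ for $\pm\operatorname{Im}u>0$. Fix $t_0>0$ and let $I=[-t_0,t_0]$. Plancherel's theorem gives, for every $r>0$,
$$\|\check\beta\|_{L^2(I)}\le e^{rt_0}\sum_\pm\|\beta(\cdot\pm ir)\|_{L^2(\mathbb R)}. \tag{6.3.1}$$

Let $Z_\lambda$ be the Borel transform of $T_\lambda/T_w-1$, and let $\widehat Z(t)\Psi_\lambda=Z_\lambda(t)\Psi_\lambda$. We claim that for $\Xi\in\mathcal P$ and $|t|<1/\varepsilon N$,
$$W_w^*\widehat Z(t)W_w\Xi=\sum_{n\ge1}\check b_n(t)\Xi. \tag{6.3.2}$$
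To see this, expand $(L(w)+\mathcal L)^j(\Xi\otimes1)$ into words. The letter $L(w)$ raises the degree by at most $N$, and $\mathcal L$ preserves it. By (3.1.1), the norms of the words sum to at most
$$\|\Xi\|\prod_{i<j}\big(\|w\|_\infty+\varepsilon(\deg\Xi+iN)\big).$$
So the Borel series of $W_w^*\widehat T(u)W_w\Xi$ converges absolutely for $|t|<1/\varepsilon N$, and we may group its terms by the number of letters $\mathcal L$. Division by $T_w$ acts on Borel transforms by a derivative and a convolution, which preserve this convergence. Now (6.2.1) gives (6.3.2).

For small $\hbar$, the identity (6.3.2) holds on $I$. Apply (6.3.1) and Proposition [6.2.2] to the $n$th term, choosing $r=n$. This gives
$$\big\|(W_w^*\widehat ZW_w-\check b_1)\Xi\big\|_{L^2(I;\mathcal F)}\le C_\Xi\,\varepsilon\sum_{n\ge2}e^{nt_0}(C\varepsilon N)^{n-1}=o(\sqrt\hbar). \tag{6.3.3}$$
By Lemma [6.2.1],
$$\check b_1(t)=\sqrt\hbar\,\varphi\big((\phi^t)'(w)\big)+\bar\varepsilon\,\mathfrak m_w(\phi^t),\qquad\phi^t(c)=\frac{e^{-itc}-1}{t}.$$

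*Step 2.* Taking $\Xi=\Omega$ gives $\mathbb E\|Z_\lambda\|^2_{L^2(I)}=O(\hbar)$. The Borel transform of $\log(T_\lambda/T_w)$ is
$$Y_\lambda(t):=\int\phi^t\,d(F_\lambda-F_w)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}Z_\lambda^{*j}(t).$$
Convolution is a bounded bilinear map on $L^2(I)$. Hence $\|Y_\lambda-Z_\lambda\|_{L^2(I)}=O(\hbar)$ in probability.

Let $\phi$ be real with $\phi'(c)=\int_Ig(t)e^{-itc}dt$ and $g\in L^2(I)$. Then $\int\phi\,d(F_\lambda-F_w)=i\int_IgY_\lambda\,dt$. After division by $\sqrt\hbar$, this differs by $o(1)$ in probability from the eigenvalue at $\Psi_\lambda$ of
$$X_\phi=i\hbar^{-1/2}\int_Ig\,\widehat Z\,dt .$$
This diagonal operator is self-adjoint, because $\overline{g(t)}=g(-t)$ and $\overline{Z_\lambda(t)}=-Z_\lambda(-t)$. By (6.3.3) and section [6.1],
$$W_w^*X_\phi W_w\Xi\to\big(\varphi(\phi'(v))+\gamma\,\mathfrak m_v(\phi)\big)\Xi\qquad(\Xi\in\mathcal P). \tag{6.3.4}$$

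*Step 3.* We construct such an $X_\phi$ for the remaining test functions. For $\phi=c^2$ we have $\int c^2dF_\lambda=2\hbar|\lambda|$. Then (6.3.4) follows from the identity on $\mathcal F$
$$W_w^*(2\hbar\mathcal D)W_w=\int w^2+\sqrt\hbar\,\varphi(2w)+2\hbar\mathcal D .$$

Now let $v$ be bounded and $\phi=c^l/l$. Then $\int\phi\,d(F_\lambda-F_w)$ is the coefficient of $u^{-l}$ in $\log(T_\lambda/T_w)$. Let $\sqrt\hbar\,X_\phi$ multiply $\Psi_\lambda$ by the coefficient of $u^{-l}$ in $T_\lambda/T_w-1$. After conjugation by $W_w$, this operator is the coefficient of $u^{-l}$ in $\sum_{1\le n\le l}b_n(u)$.

Apply Cauchy's estimate and Proposition [6.2.2] on the circle $|u|=3\|v\|_\infty+1$. The terms with $n\ge2$ are $O(\varepsilon^2N)=o(\sqrt\hbar)$, so Lemma [6.2.1] gives (6.3.4). In particular, each coefficient of $T_\lambda/T_w-1$ is $O(\sqrt\hbar)$ in probability. The nonlinear terms of the logarithm are therefore $O(\hbar)$ in probability.

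Every real linear combination of the operators $X_\phi$ is diagonal in the Jack basis and satisfies (6.3.4). Lemma [3.3.1] now proves part 1.

*Step 4.* Let $v\notin H^{1/2}$. By Lemma [3.2.1], the characteristic function of $\hbar^{-1/2}(2\hbar|\lambda|-b_\hbar)$ at $t$ has modulus
$$\exp\Big(-\sum_{k\ge1}\frac{|v_k|^2}{\hbar k}\big(1-\cos(2t\sqrt\hbar\,k)\big)\Big).$$
As $\hbar\to0$, the $k$th summand tends to $2t^2k|v_k|^2$. By Fatou's lemma, the modulus tends to $0$ for every $t\ne0$. This rules out tightness. $\square$
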